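\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{repeatcycles}{Theorem \ref{theorem:cycles}}

\title{Intersecting longest paths in graphs of bounded sim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest path transversal of a graph is a set of vertices that meets all of its longest paths. We prove that a connected graph with $n$ vertices and sim-width at most $k$ has such a transversal of order $O(k^6\log n)$. Chordal graphs have sim-width at most $1$, and sim-width never exceeds the tree-independence number. It follows, for example, that connected even-hole-free graphs have transversals of polylogarithmic order. We obtain the same bound for the longest cycles of a $2$-connected graph.
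\end{abstract}

\section{Introduction}

This paper is about the paths of maximum length in a graph, which we call \emph{detours}, as Harvey and Payne do~\cite{HarveyPayne}. A connected graph cannot have two disjoint detours, and Gallai~\cite{Gallai} asked whether some vertex must lie on all of them. More generally, one can ask how small a \emph{transversal} can be, that is, a set of vertices meeting every detour.

For arbitrary graphs the news is mostly negative. Walther~\cite{Walther} found a connected graph in which no single vertex is a transversal, and Agarsky~\cite{Agarsky} has shown that as few as six detours can fail to have a common vertex. Very recently, Wang and Zhao~\cite{WangZhao} constructed connected graphs on $n$ vertices in which every transversal has order $\Omega(\log n)$. The general upper bounds, such as the bound $\sqrt{8n}$ of Norin, Steiner, Thomass\'e and Wollan~\cite{NorinEtal}, are powers of $n$. Wang and Zhao conjecture that the exponent can be made arbitrarily small.

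Much more can be said about graphs with a tree-like structure. A connected graph of treewidth $w\geq1$ has a transversal of order at most $w$~\cite{CerioliEtal}; see also~\cite{RautenbachSereni}. For a connected chordal graph with clique number $\omega$, Harvey and Payne~\cite{HarveyPayne} lowered this to $4\lceil\omega/5\rceil$, and Long, Milans and Wigal~\cite{LongEtal} proved the bound $O(\log^2 n)$. Both proofs for chordal graphs depend on the separators being cliques, through which pieces of detours can be joined at will. They do not apply even when each separator is the union of two cliques.

We show that cliques are not needed. It is enough that the graph can be taken apart along cuts that contain no large induced matching. The parameter that measures this is the \emph{sim-width} of Kang, Kwon, Str{\o}mme and Telle~\cite{KangEtal}, which is defined in Section~\ref{section:prelim}. Throughout, $k\geq 1$ and all implied constants are absolute.

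\begin{theorem}
\label{theorem:paths}
Every connected graph with $n\geq 2$ vertices and sim-width at most $k$ has a set of $O(k^6\log n)$ vertices that intersects every detour.
\end{theorem}

Chordal graphs and cocomparability graphs have sim-width at most $1$~\cite{KangEtal}, so the case $k=1$ already contains, and sharpens, the $O(\log^2 n)$ bound of~\cite{LongEtal}. Theorem~\ref{theorem:paths} also confirms the conjecture of Wang and Zhao for every class of graphs with sim-width $n^{o(1)}$.

For longest cycles, the bounds $2\lceil\omega/3\rceil$~\cite{HarveyPayne} and $O(\log n)$~\cite{LongEtal} are known in $2$-connected chordal graphs. Our method applies here as well.

\begin{theorem}
\label{theorem:cycles}
Every $2$-connected graph with $n$ vertices and sim-width at most $k$ has a set of $O(k^6\log n)$ vertices that intersects every longest cycle.
\end{theorem}

These theorems combine well with recent structural results. A graph has \emph{tree-independence number} at most $k$ if it has a tree decomposition in which no bag contains $k+1$ independent vertices. Such a graph has sim-width at most $k$~\cite{BergougnouxEtal}. The tree-independence number is $O(t)$ for graphs with no $K_{2,t}$ induced minor~\cite{DallardEtal}. It is polylogarithmic in $n$ for even-hole-free graphs~\cite{ChudnovskyEven} and for graphs with no induced theta, pyramid or prism~\cite{ChudnovskyThree}. We therefore have the following.

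\begin{theorem}
\label{theorem:classes}
Let $G$ be a connected graph with $n\geq2$ vertices. Then $G$ has a transversal of order
\begin{itemize}
\item $O(k^6\log n)$ if its tree-independence number is at most $k$,
\item $O(t^6\log n)$ if it has no $K_{2,t}$ induced minor,
\item polylogarithmic in $n$ if it is even-hole-free, or has no induced theta, pyramid or prism.
\end{itemize}
If $G$ is $2$-connected, the same bounds hold for longest cycles.
\end{theorem}

From Long, Milans and Wigal we take the plan of repeatedly halving a region that all remaining detours must visit, and the idea of using vertices already in the transversal to splice in a longer piece. The new difficulty is that the boundary of a region falls into several groups, and a detour can block the routes between them. We show that a detour which blocks many routes can be cut open at little cost and then lengthened. We have not optimised the exponent of $k$, and we prove no lower bounds.

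\section{Preliminaries}
\label{section:prelim}

Graphs are finite and simple, disjoint means vertex-disjoint, and $|H|$ is the number of vertices of $H$. An edge \emph{leaves} a set $A$ if exactly one of its ends is in $A$. A matching is \emph{induced} if no other edge of the graph joins two of its vertices. A graph $G$ has \emph{sim-width} at most $k$ if there is a tree $T$ such that:
\begin{itemize}
\item $T$ has maximum degree at most $3$, and its leaves are the vertices of $G$,
\item whenever $A$ is the set of leaves on one side of an edge of $T$, every induced matching of $G$ whose edges all leave $A$ has at most $k$ edges.
\end{itemize}
We fix such $G$ and $T$, with $n=|G|\geq 3$, and put
\[
c=64k,\qquad M=10^5c^2,\qquad h=2M.
\]

Call $A\subseteq V(G)$ \emph{narrow} if it is the set of leaves of $T$ lying in a subtree that at most two edges of $T$ leave. An induced matching whose edges all leave a narrow set has at most $2k$ edges.

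\begin{lemma}
\label{lemma:split}
A narrow set $A$ with $|A|\geq2$ can be partitioned into at most five narrow sets, each of order at most $|A|/2$.
\end{lemma}
\begin{proof}
Let $T'$ be the subtree defining $A$. It has a node $x$, not a leaf of $T$, such that each component of $T'-x$ contains at most half of $A$. There are at most three components. Each is left by at most two edges, except that one of them may be left by three. From that component delete the node at which the paths between these three edges meet. This node is not a leaf, and its deletion creates at most three subtrees, each left by at most two edges.
\end{proof}

The role of cliques will be played by highly connected subgraphs. We use two well-known results. Mader~\cite{Mader} proved that a graph of average degree at least $4r$ has an $r$-connected subgraph. Bollob\'as and Thomason~\cite{BollobasThomason} proved that in a $22r$-connected graph, any $r$ disjoint pairs of vertices can be joined by disjoint paths.

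A \emph{hub} is an $h$-connected subgraph of $G$. A vertex outside a hub $B$ is \emph{attached} to $B$ if it has at least $h$ neighbours in $B$. A \emph{link} between disjoint hubs $B$ and $B'$ is a path, possibly a single vertex, that avoids both hubs and has one end attached to $B$ and the other to $B'$.

\begin{proposition}
\label{prop:hub}
\begin{enumerate}
\item[(a)] Any $51$ or fewer disjoint sets, each of one or two vertices of a hub, are the sets of ends of disjoint paths in that hub.
\item[(b)] Suppose some disjoint hubs are the nodes of a tree, and two disjoint links are given for each edge of the tree. Then the vertices of these hubs and links induce a $2$-connected graph.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), delete the one-vertex sets and apply the theorem of Bollob\'as and Thomason. Part (b) is clear for a tree with at most one edge. It follows in general because the union of two $2$-connected graphs with at least two common vertices is $2$-connected.
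\end{proof}

The next lemma turns the absence of large induced matchings into a supply of hubs.

\begin{lemma}
\label{lemma:hubs}
There is a number $d=O(k^5)$ with the following property. Let $E'\subseteq E(G)$ contain no induced matching with more than $2k$ edges, and let $D_0\subseteq V(G)$. Then there are a set $D\subseteq V(G)-D_0$ with $|D|\leq d$ and at most $c$ disjoint hubs in $G[D]$, such that every edge of $E'$ in $G-D_0-D$ has an end attached to one of these hubs.
\end{lemma}
\begin{proof}
Put $m=128kh$. In $G-D_0$, choose a maximal induced matching contained in $E'$ and delete its vertices. Do this $2m$ times, and let $C$ be the set of deleted vertices, so that $|C|\leq 8km$. If $C$ is empty there is nothing to prove. By maximality, an edge of $E'$ in $G-D_0-C$ has, for each of the $2m$ matchings, an end with a neighbour in that matching. So it has an end in the set $W$ of vertices of $G-D_0-C$ with at least $m$ neighbours in $C$.

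We choose hubs one at a time, calling a vertex \emph{unused} if it is not yet in a hub. Suppose there are $|C|$ unused vertices of $W$, each with at least $m/2$ unused neighbours in $C$. The bipartite graph between these vertices and the unused part of $C$ has average degree at least $m/2$. By Mader's theorem it has an $(m/8)$-connected subgraph, which we take as the next hub. Each hub has at least $m/8$ vertices in $C$, so the process stops with at most $64k=c$ hubs.

Let $D$ consist of $C$, the vertices of the hubs, and the fewer than $|C|$ unused vertices of $W$ that still have at least $m/2$ unused neighbours in $C$. Then $|D|\leq (c+2)8km=O(k^5)$. A vertex of $W-D$ has more than $m/2=ch$ neighbours in the hubs, so it is attached to one of them.
\end{proof}

We now describe the regions to be halved. A \emph{zone} $K$ consists of three disjoint vertex sets, the \emph{interior} $U_K$, the set of \emph{portals} $W_K$ and the \emph{border} $X_K$, together with between $1$ and $c$ disjoint hubs in $G[X_K]$ that have at most $d$ vertices in total. Each portal is assigned to one of these hubs, to which it is attached. A \emph{segment} of $K$ is a path between two distinct portals whose internal vertices, if any, lie in $U_K$. It \emph{joins} the hubs to which its ends are assigned. We require that:
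\begin{itemize}
\item[(Z1)] every neighbour of a vertex of $U_K$ lies in $U_K\cup W_K\cup X_K$,
\item[(Z2)] two distinct hubs that are joined by a segment are joined by $h$ disjoint segments,
\item[(Z3)] the graph on the hubs in which such pairs are adjacent is connected.
\end{itemize}

\begin{lemma}
\label{lemma:zones}
Let $A,D\subseteq V(G)$, and let $\mathcal B$ be a set of at most $c$ disjoint hubs in $G[D]$ with at most $d$ vertices in total. Let $W$ be the set of vertices of $G-D$ attached to a hub of $\mathcal B$, and suppose that every edge of $G-D$ leaving $A$ has an end in $W$. Then there are a set $X\supseteq D$ with $|X|\leq |D|+c^2h$ and a family of zones with border $X$ such that:
\begin{enumerate}
\item their sets of hubs partition $\mathcal B$, their interiors lie in $A-W$, and the sets $U_K\cup W_K$ are pairwise disjoint,
\item every connected subgraph of $G[A\cup W]-X$ that meets $W$ lies in one of the sets $U_K\cup W_K$.
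\end{enumerate}
\end{lemma}
\begin{proof}
Assign each vertex of $W$ to a hub to which it is attached, and start with $X=D$. For two distinct hubs, consider the paths of $G-X$ that join a vertex assigned to one to a vertex assigned to the other, and have all internal vertices in $A-W$. If there is such a path but there are not $h$ disjoint ones, Menger's theorem gives fewer than $h$ vertices meeting them all. Add these to $X$, and repeat for as long as possible. Each pair of hubs is treated at most once, which gives the bound on $|X|$.

Now call two hubs adjacent if such a path remains. For each component of the resulting graph form a zone $K$ with those hubs. Its portals are the vertices of $W-X$ assigned to them, and its interior is the union of the components of $G[A]-W-X$ that have a neighbour in $W_K$. All neighbours of a component of $G[A]-W-X$ lie in $W\cup X$, and those in $W-X$ are assigned to equal or adjacent hubs. Likewise, adjacent vertices of $W-X$ are assigned to equal or adjacent hubs. This gives (Z1) and both listed properties, while (Z2) and (Z3) hold by construction.
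\end{proof}

A \emph{bundle} in a zone is a non-empty set of at most $48$ disjoint segments that all join the same hubs $B$ and $B'$, where the number of segments must be even if $B\neq B'$. Its \emph{weight} is its total number of vertices. Let $z(K)$ be the largest weight of a bundle in $K$, or $0$ if there is none. By Proposition~\ref{prop:hub}(a), the segments of a bundle can be joined into a cycle by paths in $B$ and $B'$, each having at least two vertices.

We will need to know that a long segment gives rise to a heavy bundle. This rests on a variant of a theorem of Bondy and Locke~\cite{BondyLocke}, which we prove by their method of vines.

\begin{lemma}
\label{lemma:vines}
Let $s$ and $t$ be non-adjacent vertices of some graph. Let $R$ be an $s$--$t$ path, and let $Q_1,\dots,Q_4$ be internally disjoint $s$--$t$ paths. Then $R\cup Q_1\cup\dots\cup Q_4$ contains a cycle through $s$ and $t$ that uses at least a quarter of the edges of $R$.
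\end{lemma}
\begin{proof}
Order $R$ from left to right. An \emph{ear} is a subpath of some $Q_i$ whose only vertices on $R$ are its two ends. It \emph{spans} the vertices of $R$ strictly between its ends and \emph{covers} the edges of $R$ between them. Discard every ear that covers a proper subset of the edges covered by another ear of the same $Q_i$. Now no two ears have the same left end other than $s$, or the same right end other than $t$. Each internal vertex of $R$ is avoided by three of the $Q_i$, and so is spanned by at least three ears.

A \emph{vine} is a minimal set of ears spanning all internal vertices of $R$. Its ears can be numbered so that their left ends $l_i$ and right ends $r_i$ are increasing and satisfy $l_{i+1}<r_i\leq l_{i+2}$ wherever these are defined. Thus a vine covers each edge of $R$ once or twice, and its ears together with the edges covered once form a cycle through $s$ and $t$. A vine spans no vertex more than twice, so the other ears contain a second vine. Choose two vines with no common ear and with as few ears as possible in total. From now on only their ears are considered. The \emph{depth} of an edge of $R$ is the number of ears covering it, which is $2$, $3$ or $4$.

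Suppose an ear $f$ ends at a vertex $p$ and an ear $g$ starts at $p$. A vine containing $f$ or $g$ spans $p$ exactly once. If one vine contained both, and the other had two ears spanning $p$, we could drop the ear between $f$ and $g$ and exchange the later parts of the two vines, contrary to our choice. So each vine spans $p$ once, and both edges of $R$ at $p$ have depth $3$.

Direct all ears and all edges of depth $2$ to the right, and all edges of depth $4$ to the left. In the resulting digraph three arcs leave $s$ and three enter $t$. By the previous paragraph, every other non-isolated vertex has one arc entering and one leaving. Along a directed walk the right ends of successive ears increase, since the ear that follows a stretch of depth $4$ ends beyond that stretch. So there is no directed cycle, and the edges of even depth lie on three internally disjoint $s$--$t$ paths. Two of these paths form a cycle with at least two thirds of the edges of even depth. Each edge of depth $3$ lies on the cycle of one of the two vines, so one of those cycles has at least half of the edges of odd depth. The lemma follows.
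\end{proof}

\begin{lemma}
\label{lemma:segment}
Every segment $R$ of a zone $K$ satisfies $|R|\leq 6z(K)$.
\end{lemma}
\begin{proof}
If both ends of $R$ are assigned to the same hub, then $\{R\}$ is a bundle. Otherwise $R$ joins distinct hubs $B$ and $B'$, and by (Z2) these are joined by four disjoint segments that avoid the ends of $R$. To the union of these five segments add a new vertex $s$ adjacent to their ends assigned to $B$, and a new vertex $t$ adjacent to their ends assigned to $B'$. Lemma~\ref{lemma:vines} gives a cycle through $s$ and $t$ with at least $|R|/4$ edges. Every portal has degree two in this graph, so deleting $s$ and $t$ from the cycle leaves a bundle of two segments. Its weight $w$ is at least $4$, and hence $|R|\leq4(w+2)\leq 6w$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:paths}}
\label{section:proof}

Assume that $G$ is connected. The proof has two stages. We first show how to pass from a zone visited by all remaining detours to a smaller one. We then find a zone to start from, and iterate.

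Let $K$ be a zone, and let $P$ be a detour that avoids $X_K$ and is not contained in $U_K$. A \emph{run} of $P$ in $K$ is a maximal subpath of $P$ inside $U_K$. It is an \emph{end run} if it contains an end of $P$, and otherwise it is \emph{closed}. By (Z1) the vertices next to a run on $P$ are portals, so a closed run and its two neighbours form a segment.

\begin{lemma}
\label{lemma:descent}
Let $K_0$ be a zone with interior $U_0$ and set of portals $W_0$, and let $S$ be a set containing its border. Suppose that no detour is contained in $U_0$, and that every detour avoiding $S$ has an edge with both ends in $U_0\cup W_0$. Let $A_1,\dots,A_q$, where $q\leq5$, be disjoint narrow sets whose union contains $U_0$ and none of which contains a detour. Then we can add $O(k^6)$ vertices to $S$ so that either
\begin{enumerate}
\item $S$ is a transversal, or
\item there is a zone $K$, with $X_K\subseteq S$ and $U_K\subseteq A_j$ for some $j$, such that every detour avoiding $S$ meets $U_K$.
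\end{enumerate}
\end{lemma}

\begin{proof}
We enlarge $S$ by the following procedure.
\begin{enumerate}
\item For $j=1,\dots,q$ in turn, apply Lemma~\ref{lemma:hubs} to the edges leaving $A_j$, with $D_0$ consisting of the vertices of the hubs of $K_0$ and the sets found so far. Let $D$ be the union of all these sets and the hubs of $K_0$, so that $|D|\leq6d$. For each $j$, apply Lemma~\ref{lemma:zones} to $A_j$, $D$ and the hubs found for $A_j$. Add the resulting border $X_j$ to $S$, and call the resulting zones \emph{new}.

Counting those of $K_0$, we have at most $6c$ hubs, and they are disjoint. The interiors of the new zones are disjoint, and no segment of a new zone meets a hub.

\item If some detour has all of its vertices but one in the interior of a new zone $K$, add that one vertex to $S$ and stop. Any two detours meet, so $K$ is as required.

\item For each new zone $K$, consider the detours that avoid $S$ and meet $U_K$ but have no closed run in $K$. Each has one or two end runs in $K$, and if it has two then by Step~2 the portals next to them are distinct. Classify these detours by the multiset of hubs to which those one or two portals are assigned. From each class choose a detour with the most vertices in $U_K$, and add the portals next to its end runs to $S$.

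\item For each new zone $K$, each hub $B$ of $K$ and each hub $B_0$ of $K_0$, consider the paths of $G-D$ that go from a portal of $K$ assigned to $B$ to a portal of $K_0$ assigned to $B_0$, and have all internal vertices in $U_0\cup U_K$. Call $K$ \emph{active} if there are $h$ disjoint such paths for some pair $B,B_0$. If $K$ is not active, then for each pair use Menger's theorem to add to $S$ fewer than $h$ vertices meeting all such paths.

\item Form a tree whose nodes are the hubs of $K_0$ and of the active zones. To do so, take a spanning tree of the graph in (Z3) for each of these zones, and for each active zone add one edge $BB_0$ from Step~4. For each edge of the tree fix $h$ disjoint links, given by (Z2) or by Step~4, and call them a \emph{cable}. Add the ends of all these links to $S$. Their internal vertices lie in $U_0$ or in interiors of active zones.

\item For each link $Q$ of a cable and each $j$, consider each component $J$ of $Q-X_j$. If $J$ lies in the interior of a new zone $K$ and some set of at most three vertices meets all $J$--$W_K$ paths in $G[U_K\cup W_K]$, then add one such set to $S$.

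\item Say that a path \emph{blocks} a cable if it meets at least $M$ of its links, and that it is \emph{loose} if it blocks no cable. Let $z^*$ be the largest value of $z(K)$ over the active zones, and let $r$ be the largest order of a loose segment of an active zone, where an empty maximum is $0$.
\begin{enumerate}
\item If $r>z^*/2$, let $K^*$ be an active zone with a loose segment $R^*$ of order $r$, and add the ends of $R^*$ to $S$.
\item Otherwise, if $z^*>0$, let $K^*$ be an active zone with $z(K^*)=z^*$.
\end{enumerate}
In both cases put $U^*=U_{K^*}$ and $z=z(K^*)$. Choose a bundle of weight $z$ in $K^*$, add the ends of its segments to $S$, and join these segments through their hubs into a cycle $Z$. If neither case applies, put $z=0$ and let $U^*$ and $Z$ be empty.
\end{enumerate}

Each $X_j$ has order $O(k^5)$. There are fewer than $6c$ cables, and each gives at most $h+|X_j|$ components for each $j$ in Step~6. So Step~6 adds $O(k^6)$ vertices, and the other steps add $O(k^5)$. By Lemma~\ref{lemma:segment}, in case 7(a) we have $z\geq r/6>z^*/12$. Hence in all cases
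\begin{equation}
\label{eq:z}
z^*\leq 12z.
\end{equation}

We may assume that the procedure did not stop at Step~2, and it remains to show that every detour avoiding $S$ meets $U^*$. Suppose that a detour $P$ avoids $S\cup U^*$. Then $P$ is disjoint from the hubs, from $Z$, and in case 7(a) from $R^*$.

\begin{claim}
\label{claim:runs}
If $P$ meets the interior of a new zone, then it has a closed run in that zone. Moreover, every vertex of $P$ in $U_0$ lies in $U_K\cup W_K$ for some active zone $K$.
\end{claim}
\begin{proof}
Suppose $P$ meets the interior of a new zone $K$ but has only end runs there, and let $P'$ be the detour chosen from its class in Step~3. Delete the end runs from $P$. What remains avoids $U_K$, the hubs, and the portals of $P'$ that were added to $S$. By Proposition~\ref{prop:hub}(a) we can join it through the hubs to those portals, and continue along the end runs of $P'$. The result is longer than $P$, a contradiction.

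Now let $v\in V(P)\cap U_0$, with $v\in A_j$. As $P$ is not contained in $A_j$, following it from $v$ we reach a vertex attached to one of the hubs found for $A_j$, at the latest on first stepping out of $A_j$. So by Lemma~\ref{lemma:zones} we have $v\in U_K\cup W_K$ for some new zone $K$. By (Z1), $P$ leads from $v$ through $U_K$ to a portal of $K$, and from $v$ through $U_0$ to a portal of $K_0$. Thus $P$ contains one of the paths considered in Step~4. Since $P$ avoids $S$, the zone $K$ is active.
\end{proof}

\begin{claim}
\label{claim:blocks}
$P$ blocks some cable.
\end{claim}
\begin{proof}
Suppose $P$ is loose. Since $h=2M$, each cable has two links that avoid $P$, and in case 7(a) also avoid $R^*$. By Proposition~\ref{prop:hub}(b), these links and the hubs of the tree induce a $2$-connected graph $F$. It is disjoint from $P$, and in case 7(a) from $R^*$.

Suppose first that $P$ meets the interior of no active zone. It has an edge $ab$ with both ends in $U_0\cup W_0$, and by Claim~\ref{claim:runs} both $a$ and $b$ are portals of $K_0$ or of active zones. So we can replace $ab$ by a path through $F$, a contradiction.

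Otherwise, by Claim~\ref{claim:runs}, $P$ contains a segment $R$ of an active zone, with ends $a$ and $b$ say. Thus $z^*>0$, and $|R|\leq r$ because $R$ is loose. Choose distinct neighbours $x$ of $a$ and $y$ of $b$ in $F$. In case 7(a), take two disjoint paths in $F$ from $\{x,y\}$ to distinct neighbours of the two ends of $R^*$. With $R^*$ they form an $x$--$y$ path of order more than $r$. In case 7(b), the graph $F\cup Z$ is $2$-connected. Two disjoint paths from $\{x,y\}$ to $Z$ and the longer arc of $Z$ between them form an $x$--$y$ path of order at least $z^*/2\geq r$. In either case this path avoids $P$, and using it in place of the internal vertices of $R$ lengthens $P$.
\end{proof}

Start from a hub that meets $Z$, or from any hub of the tree if $Z$ is empty. Take all hubs that can be reached from it along cables not blocked by $P$, together with two links avoiding $P$ from each of those cables. With $Z$ these induce a $2$-connected graph $F$ that is disjoint from $P$. By Claim~\ref{claim:blocks}, one of the hubs we reached, say $B_1$, is an end of a blocked cable. Choose $M$ links of this cable that meet $P$, and follow each from $B_1$ until it first meets $P$. We call the $M$ vertices so obtained \emph{landings}.

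\begin{claim}
\label{claim:ear}
Any two landings $v,v'$ are joined by a path $L$ that has at least $z/2$ internal vertices, none of them on $P$. Given also distinct vertices $w,w'$ of $P$ attached to the same hub $B$, we can choose $L$ so that $B-V(L)$ contains a path from a neighbour of $w$ to a neighbour of $w'$.
\end{claim}
\begin{proof}
Extend the two links back to distinct vertices of $B_1$, and let $x$ and $x'$ be their last vertices in $F$ before $v$ and $v'$. In $F$ take two disjoint paths from $\{x,x'\}$ to $Z$, and an arc of $Z$ between them containing at least half of the vertices of the bundle. (If $Z$ is empty, take any $x$--$x'$ path in $F$.) Adding the parts of the links from $x$ to $v$ and from $x'$ to $v'$ gives $L$.

The arc meets the bundle in at most $49$ subpaths, and these avoid $B$. Deleting them from $L$ leaves at most $50$ subpaths. For each of these that meets $B$, mark its first and last vertices in $B$. Also choose distinct unmarked neighbours of $w$ and $w'$ in $B$. By Proposition~\ref{prop:hub}(a), all these pairs can be joined by disjoint paths in $B$. Reroute $L$ along the paths that join the marked pairs. This keeps all the vertices of the bundle that lie on the arc.
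\end{proof}

Since $P$ is a detour, it follows that any two landings have at least $z/2$ vertices of $P$ between them. Orient $P$, and write $v^+$ for the successor of a vertex $v$.

\begin{claim}
\label{claim:count}
Let $I$ be a run of $P$ in an active zone $K$. The number of landings $v$ with $v^+\in I$ is at most $145$ if $I$ is closed, and at most $1300$ if $I$ is an end run.
\end{claim}
\begin{proof}
By Claim~\ref{claim:runs} the zone $K$ has a segment, so $z^*$ and $z$ are positive. If $I$ is closed, then $|I|\leq 6z^*\leq72z$ by Lemma~\ref{lemma:segment} and \eqref{eq:z}. The bound follows from the spacing of the landings.

Let $I$ be an end run and let $a$ be the portal next to it. We may assume that $I$ contains at least four landings. Let $I_0$ be the shortest subpath of $I$ that contains the end of $P$ and four landings. We show that $G[U_K\cup W_K]$ has four disjoint $W_K$--$I_0$ paths.

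If not, a set $Y$ of at most three vertices meets all such paths. The four landings on $I_0$ come from disjoint links, so one of these links, say $Q$, avoids $Y$. Let $X_j$ be the border of $K$, and let $J$ be the component of $Q-X_j$ containing the landing of $Q$. Since $J$ meets $I_0$ and avoids $Y$, it follows from (Z1) that $J$ lies in $U_K$, and that $Y$ meets all $J$--$W_K$ paths in $G[U_K\cup W_K]$. By Step~6, the set $S$ also meets all these paths. But $P$ runs from $J$ to $a$ inside $U_K\cup W_K$, a contradiction.

So the four paths exist, and we take each to have just one vertex in $W_K$ and one in $I_0$. Contract $I_0$ to a vertex $t$, and add a new vertex $s$ adjacent to all of $W_K$. Let $R$ be the path that goes from $s$ to $a$ and then along $I$ to $t$. Apply Lemma~\ref{lemma:vines} to $R$ and the four paths. Delete $s$ from the resulting cycle, and expand $t$ to a subpath of $I_0$. We obtain a path between two portals with all internal vertices in $U_K\cup\{a\}$. This is the union of at most two segments, so its order is at most $12z^*$. Therefore $R$ has at most $4(12z^*+1)\leq 624z$ edges, and at most $1249$ landings lie on $I-I_0$. The only other landings to count are the four on $I_0$ and possibly $a$.
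\end{proof}

We can now lengthen $P$. Suppose $v$ and $v'$ are landings, and $w$ and $w'$ are vertices attached to the same hub, with $v<w\leq v'<w'$ in the order of $P$. Using Claim~\ref{claim:ear}, follow $P$ to $v$, take $L$ to $v'$, follow $P$ backwards to $w$, pass through the hub to $w'$, and follow $P$ to its end. This path has more than $z/2$ vertices outside $P$. Since $P$ is a detour, we conclude:
\begin{equation}
\label{eq:exchange}
\parbox{0.8\textwidth}{in total, more than $z/2$ vertices of $P$ lie strictly between $v$ and $w$ or strictly between $v'$ and $w'$.}
\end{equation}

Every landing lies in $U_0$ or in the interior of an active zone. So by (Z1) and Claim~\ref{claim:runs}, the successor of a landing is either a portal of $K_0$ or of an active zone, or lies on a run in an active zone. At most one landing has no successor. By \eqref{eq:exchange} with $w=v^+$ and $w'=(v')^+$, at most $6c$ landings are succeeded by a portal. There are at most two end runs in total, and by Claim~\ref{claim:count} they account for at most $2600$ landings. Hence the number of closed runs that contain the successor of a landing is at least
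\[
\frac{M-2601-6c}{145}>96\cdot5c^2.
\]

Label each of these runs with the ordered pair of hubs assigned to the portals before and after it. There are at most $5c^2$ labels, so some $96$ runs have the same label, and these lie in the same zone. Taking every second one along $P$ and adding their portals gives $48$ disjoint segments, which form a bundle. Its weight is at most $z^*$, so by \eqref{eq:z} its two shortest segments have at most $z^*/24\leq z/2$ vertices in total. Let $v<v'$ be landings whose successors lie on the two corresponding runs, and let $w$ and $w'$ be the portals that follow those runs. These vertices contradict \eqref{eq:exchange}, which proves the lemma.
\end{proof}

It remains to find the first zone and to count the steps.

\begin{proof}[Proof of Theorem~\ref{theorem:paths}]
Direct an edge of $T$ towards one of its sides if the leaves on that side contain a detour. Any two detours meet, so no edge is directed both ways, and hence some node $x$ has no edge directed away from it. If $x$ is a leaf, it is a vertex of every detour and we are done. Otherwise the components of $T-x$ partition $V(G)$ into two or three narrow sets $A_i$, none of which contains a detour.

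Let $E'$ be the set of edges between different sets $A_i$. Each of these edges leaves $A_1$ or $A_2$, so $E'$ contains no induced matching with more than $2k$ edges. Apply Lemma~\ref{lemma:hubs} to $E'$ with $D_0=\emptyset$, and then Lemma~\ref{lemma:zones} with $A=V(G)$. Let $S$ be the resulting border, which we may assume is not a transversal. A detour avoiding $S$ contains an edge of $E'$, and hence a vertex attached to a hub. It therefore lies in $U_K\cup W_K$ for some zone $K$, but does not lie in $U_K$. Since any two detours meet, this is the same zone for all of them. So Lemma~\ref{lemma:descent} applies to this zone and the sets $A_i$.

Unless $S$ has become a transversal, we now have a zone whose interior meets every detour avoiding $S$, and lies in a narrow set $A$ that contains no detour. By (Z1), this zone satisfies the hypotheses on $K_0$ in Lemma~\ref{lemma:descent}. As long as $|A|\geq2$, we split $A$ by Lemma~\ref{lemma:split} and apply Lemma~\ref{lemma:descent} again. After at most $\log_2n$ further applications, either $S$ is a transversal or $|A|=1$, and then $S\cup A$ is a transversal. Its order is $O(k^6\log n)$.
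\end{proof}

\section{Longest cycles in graphs of bounded sim-width}

Finally, we check that the argument of Section~\ref{section:proof} also proves the result for cycles.

\begin{repeatcycles}
Every $2$-connected graph with $n$ vertices and sim-width at most $k$ has a set of $O(k^6\log n)$ vertices that intersects every longest cycle.
\end{repeatcycles}

\begin{proof}
Nothing in Section~\ref{section:prelim} refers to detours. In Section~\ref{section:proof}, read ``longest cycle'' for ``detour'' throughout. The connectivity of $G$ was used only to ensure that two detours meet, and it is well known that two longest cycles of a $2$-connected graph meet (see, for example,~\cite{LongEtal}).

All runs of a cycle are closed. The two neighbours of a run in a new zone are distinct, since otherwise the procedure would have stopped at Step~2. So each run again extends to a segment. Steps 3 and 6 are not needed, the first assertion of Claim~\ref{claim:runs} is immediate, and the case of end runs in Claim~\ref{claim:count} does not arise.

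In Claim~\ref{claim:blocks}, and in the observation after Claim~\ref{claim:ear}, we replace a subpath of $P$ by a longer path with the same ends, which turns a cycle into a longer cycle. For \eqref{eq:exchange}, let $v,w,v',w'$ occur in this cyclic order, where we allow $w=v'$ and $w'=v$. The same construction, closed up along $P$ from $w'$ to $v$, gives a cycle. Taking every second one of $96$ runs in cyclic order still gives $48$ disjoint segments. So Lemma~\ref{lemma:descent} holds for longest cycles, and the choice of the first zone and the iteration are unchanged.
\end{proof}

\end{document}
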